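\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\makeatletter
\renewcommand\part{\@startsection{part}{0}%
  \z@{\linespacing\@plus\linespacing}{.5\linespacing}%
  {\normalfont\bfseries\centering}}
\makeatother
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\HR}{\mathrm{HR}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title[A higher Pr\'ekopa theorem and Riesz kernels]{Hodge--Riemann relations for densities:\\ a higher Pr\'ekopa theorem and Riesz kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
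\begin{document}
\begin{abstract}
Positivity and strict log-concavity of a function $q$ are the Hodge--Riemann relations in degrees zero and one for the form $(P,R)\mapsto(PR)(\partial)q$. We prove that, for every $r$ and in every dimension, the relations up to degree $r$ pass to marginals and convolutions, under a regularity condition along the fibres. The case $r=1$ is Pr\'ekopa's theorem, and in one variable the relations are the confluent form of total positivity of order $r+1$. We then show that the Riesz kernel of every complete hyperbolic polynomial in $n$ variables satisfies the relations up to degree $r$ when $\alpha\ge2(n+2r+2)^3$. This extends Wei's positivity and log-concavity theorem to all degrees. For a simple Jordan determinant of rank $m$ the exact range is $\alpha>n/m+r-1$. The marginal theorem gives bounds independent of the number of variables for determinantal polynomials, the sharp range $\alpha>r$ for products of linear forms, and the relations in all degrees for toric mirror integrals.
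\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $q$ be a function of class $C^{2r}$ near a point $u\in\R^d$, and let $\cP_j$ be the space of real polynomials of degree at most $j$ in $d$ variables, with $\cP_j=0$ for $j<0$. The derivatives of $q$ define a symmetric bilinear form
\begin{equation}\label{eq:form}
 B_u(P,R)=(PR)(\partial)\,q(u),\qquad P,R\in\cP_r.
\end{equation}
Call $P\in\cP_j$ \emph{$j$-primitive} if $B_u(P,\cP_{j-1})=0$. We say that $q$ satisfies the \emph{Hodge--Riemann relations} $\HR_r$ at $u$ if
\begin{equation}\label{eq:HR}
 (-1)^jB_u(P,P)>0\qquad\text{for all $j\le r$ and all $j$-primitive $P\ne0$.}
\end{equation}
Thus $\HR_0$ means $q>0$, and $\HR_1$ adds $D^2\log q\prec0$. We ask whether these relations survive integration over some of the variables, and whether they hold for the densities attached to hyperbolic polynomials.

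Both questions are understood in low degree. Pr\'ekopa proved that marginals of log-concave functions are log-concave \cite{Prekopa}. For a complete hyperbolic polynomial $p$ in $n$ variables, Wei recently proved that $p^{-\alpha}$ is the Laplace transform of a positive, strictly log-concave density once $\alpha\ge4096n^2$ \cite{Wei}. This answered a question of Scott and Sokal \cite{SS} and a conjecture from \cite{MSUZ,KMS}. In our terms, the two theorems concern $\HR_1$.

In higher degree, the known results concern either one variable or polynomials. For $d=1$, condition \eqref{eq:HR} reads $(-1)^{j(j+1)/2}\det[q^{(a+b)}]_{a,b=0}^j>0$ for $j\le r$. This is the confluent form of the P\'olya frequency property of order $r+1$, which is stable under convolution by the Cauchy--Binet formula \cite{Schoenberg,Karlin}. Dahmen and Micchelli studied a multivariate analogue of the infinite-order class through limits of splines \cite{DM}. For volume polynomials, the relations hold modulo the annihilator of $q$, by Hodge theory or by the theorem of McMullen \cite{McMullen,Timorin}. Their degree-one part is the basis of the theory of Lorentzian polynomials \cite{BH}, and Macias Marques, McDaniel and Seceleanu related the higher degrees to total positivity for forms in two variables \cite{MMS}. Results on projective bundles and characteristic classes \cite{LP,LZ} are algebraic relatives of integration along a fibre. We know of no earlier marginal theorem for the relations \eqref{eq:HR} with $r\ge2$ that applies to general functions of several variables.

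To state ours, we need the norm that accompanies the relations. Under \eqref{eq:HR}, every $P\in\cP_r$ is uniquely a sum of $j$-primitive polynomials $P_j$, and its \emph{Hodge norm} is given by $\|P\|^2=\sum_j(-1)^jB_u(P_j,P_j)$. Write $|P|$ for the Euclidean norm of the coefficients, and put
\begin{equation}\label{eq:lambdas}
 \lambda_q(u)=\min_{|P|=1}\|P\|^2,\qquad \Lambda_q(u)=\max_{|P|=1}\|P\|^2.
\end{equation}
An \emph{$\HR_r$ density} is a nonnegative function $q\in C^{2r}(\R^d)$ such that $U=\{q>0\}$ is nonempty and convex and $\HR_r$ holds on $U$. It need not be integrable. It is \emph{regular along} a linear surjection $\pi$ if, for every bounded set $S$ in the target,
\begin{itemize}
\item[(R1)] the derivatives of $q$ of order at most $2r$ are $O(e^{-c|u|})$ on $\pi^{-1}(S)$, for some $c>0$;
\item[(R2)] $\Lambda_q^2/\lambda_q$ is integrable over $U\cap\pi^{-1}(S)$.
\end{itemize}
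These conditions do not depend on the choice of linear coordinates.

\begin{theorem}[Higher Pr\'ekopa theorem]\label{thm:main}
Let $r\ge1$, and let $q$ be an $\HR_r$ density on $\R^k\times\R^l$ that is regular along $\pi(s,w)=s$. Then
\[
 g(s)=\int_{\R^l}q(s,w)\,dw
\]
is an $\HR_r$ density. With integrals taken over the fibres of $U$, its Hodge norm satisfies
\begin{equation}\label{ineq:lower}
 \lambda_g(s)\ge2^{-l}\int\lambda_q(s,w)\,dw\qquad\text{for every }s\in\pi(U),
\end{equation}
and, for almost every $s\in\pi(U)$ and all polynomials $P$ of degree at most $r$ in the first $k$ variables,
\begin{equation}\label{ineq:upper}
 \|P\|_{g,s}^2\le\int\|P\|_{q,(s,w)}^2\,dw.
\end{equation}
If $q$ is regular along a composite $\pi'\circ\pi$, then $g$ is regular along $\pi'$.
\end{theorem}

Already for $r=2$ this is a statement about fourth derivatives: a bound on the curvature of the Hessian metric of $-\log q$ is inherited by marginals (Section~\ref{subsec:two}). The theorem cannot be reduced to one variable by slicing, because $\HR_2$ is preserved neither by restriction to lines nor by pointwise products (Section~\ref{subsec:restriction}).

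The proof rests on an exact identity. When $l=1$, we replace a primitive polynomial $P$ for $g$ by polynomials $X(w)$ and $Y(w)$ that are primitive for $q$ at each point of the fibre, in such a way that
\[
 (-1)^j(P^2)(\partial)\,g=\int\bigl(\|X\|^2+\|Y\|^2\bigr)\,dw.
\]
For $j=1$ this is the computation behind the variational formula of Ball, Barthe and Naor \cite{BBN}, which is related to the Brascamp--Lieb proof of Pr\'ekopa's theorem \cite{BL}. Passing to a pointwise primitive representative is the classical method of Hodge theory; compare \cite{DN}, and \cite{Wang,Berndtsson} for its use in convexity. The new point is that, in every degree, one explicit antiderivative satisfies all the primitivity conditions at once.

We turn to Riesz kernels. Let $p$ be a homogeneous polynomial of degree $m$ on $\R^n$, hyperbolic and positive on its hyperbolicity cone $C$. Assume that $p$ is complete, meaning that $\overline C$ contains no line, and let $K$ be the closed dual cone. The Riesz kernel $q_\alpha$ is the inverse Laplace transform of $p^{-\alpha}$.

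\begin{theorem}[Riesz kernels]\label{thm:riesz}
Let $r\ge1$. For every complete hyperbolic polynomial in $n$ variables and every
\begin{equation}\label{ineq:threshold}
 \alpha\ge2(n+2r+2)^3,
\end{equation}
the kernel $q_\alpha$ is an $\HR_r$ density, positive exactly on $\inter K$.

If $p$ is the determinant of a simple Euclidean Jordan algebra of rank $m$ and $\alpha>n/m-1$, then $q_\alpha$ satisfies $\HR_r$ on $\inter K$ if and only if $\alpha>n/m+r-1$.
\end{theorem}

The Lorentz polynomial therefore requires $\alpha>n/2+r-1$, so a universal bound must grow with both $n$ and $r$. Theorem~\ref{thm:main} removes the dependence on $n$ when $p$ is assembled from pieces of bounded size.

\begin{theorem}[Products and linear sections]\label{thm:sections}
Let $p_1,\ldots,p_N$ be complete hyperbolic polynomials with cones $C_i\subset\R^{n_i}$. Let $L_i:\R^n\to\R^{n_i}$ be linear maps with no common kernel, such that $L_ie\in C_i$ for some $e$ and all $i$. Suppose that, for each $i$, either $\alpha_i\ge2(n_i+2r+2)^3$, or $p_i$ is a simple Euclidean Jordan determinant of rank $m_i$ and $\alpha_i\ge n_i/m_i+4r$. Then $\prod_ip_i(L_ix)^{-\alpha_i}$ is the Laplace transform of an $\HR_r$ density.
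\end{theorem}

For example, a complete polynomial with a definite real symmetric determinantal representation of size $m$ needs only $\alpha\ge(m+1)/2+4r$. For linear factors we obtain the exact bound.

\begin{theorem}[Linear forms]\label{thm:linear}
Let $\ell_1,\ldots,\ell_N$ be linear forms that span the dual of $\R^n$ and are positive at a common point, and let $\alpha_i>r\ge1$ be real. The inverse Laplace transform of $\prod_i\ell_i^{-\alpha_i}$ satisfies $\HR_r$ at every point of the cone generated by the $\ell_i$ that lies in no proper subspace spanned by some of them. The condition $\alpha_i>r$ cannot be relaxed.
\end{theorem}

This kernel is an integral of real powers of the facet functions over a simple polytope. For integer exponents it is locally a volume polynomial, to which McMullen's theorem applies. For general exponents it is a hypergeometric function. A smooth relative of the volume polynomial satisfies the relations in every degree.

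\begin{theorem}[Toric integrals]\label{thm:toric}
Let $a_1,\ldots,a_{n+k}\in\R^k$ contain the origin in the interior of their convex hull, and suppose the last $k$ of them form a basis. For $h\in\R^n$ put $h_i=0$ when $i>n$. Then, for every $\beta\in\R^k$,
\[
 I(h)=\int_{\R^k}\exp\Bigl(\langle\beta,x\rangle-\sum_ie^{\langle a_i,x\rangle-h_i}\Bigr)\,dx
\]
satisfies $\HR_r$ on $\R^n$ for all $r$.
\end{theorem}

Integrals of this kind occur in toric mirror symmetry \cite{Givental}. As $\varepsilon\downarrow0$, the function $\varepsilon^kI(h/\varepsilon)$ with $\beta=0$ tends to the volume of the polytope $\{x:\langle a_i,x\rangle\le h_i\}$.

Several problems are not solved here. We do not determine the optimal exponent for positivity of $q_\alpha$, and we do not settle the conjecture of Scott and Sokal on elementary symmetric polynomials \cite[Conjecture~1.11]{SS}. For $r=1$ and large $n$, the bound \eqref{ineq:threshold} is weaker than Wei's. We also do not know whether (R2) can be dropped from Theorem~\ref{thm:main}.

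Part~I treats general densities. Section~\ref{sec:forms} contains the linear algebra, Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:consequences} its first consequences. Part~II proves Theorems~\ref{thm:riesz}--\ref{thm:toric} and ends with examples.

\part{Hodge--Riemann densities and their marginals}
\section{Hodge--Riemann forms}\label{sec:forms}
\subsection{Primitive decomposition and the Hodge norm}
Definition \eqref{eq:HR} makes sense for any symmetric bilinear form $B$ on $\cP_r$. Let $E_j$ be its space of $j$-primitive polynomials.

\begin{lemma}\label{lem:forms}
A form $B$ satisfies $\HR_r$ if and only if, for each $j\le r$, its restriction to $\cP_j$ is nondegenerate and has as many negative squares as there are monomials of odd degree in $\cP_j$. In that case:
\begin{enumerate}
\item $\cP_j=E_0\oplus\cdots\oplus E_j$, orthogonally for both $B$ and the Hodge norm;
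\item for $P\in\cP_j$, the norm $\|P\|$ is the maximum of $|B(P,R)|$ over $R\in\cP_j$ with $\|R\|=1$.
\end{enumerate}
The forms satisfying $\HR_r$ make up an open set, on which the Hodge norm is continuous. A limit of such forms with $\lambda$ bounded away from zero again satisfies $\HR_r$.
\end{lemma}
\begin{proof}
If $B$ is nondegenerate on $\cP_{j-1}$, then $\cP_j=\cP_{j-1}\oplus E_j$, and $\dim E_j$ is the number of monomials of degree $j$. Induction on $j$ and Sylvester's law give the criterion and (1). Openness and continuity follow.

Put $\overline P=\sum_i(-1)^iP_i$. This map is an isometry preserving each $\cP_j$, and $B(P,\overline R)$ is the Hodge inner product. This proves (2). It also gives $B(P,\overline P)=\|P\|\,\|\overline P\|\ge\lambda|P|\,|\overline P|$. Hence the singular values of $B$ on $\cP_j$ are at least $\lambda$, and nondegeneracy and signature pass to the limit.
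\end{proof}

Testing on monomials gives
\begin{equation}\label{ineq:basic}
 \lambda_q\le q\le\Lambda_q,\qquad |\partial^aq|\le\Lambda_q\quad(|a|\le2r).
\end{equation}
An invertible affine change of $u$, or multiplication of $q$ by the exponential of an affine function, transforms $B_u$ by a positive scalar and an affine substitution in the polynomials. These operations preserve $\HR_r$ and transport the Hodge norm accordingly.

\subsection{Products and generating kernels}
\begin{lemma}\label{lem:product}
If $q_i$ satisfies $\HR_r$ at $u_i$ for $i=1,2$, then $q(u_1,u_2)=q_1(u_1)q_2(u_2)$ satisfies $\HR_r$, with $\lambda_q\ge\lambda_{q_1}\lambda_{q_2}$ and $\Lambda_q\le\Lambda_{q_1}\Lambda_{q_2}$.
\end{lemma}
\begin{proof}
The form of $q$ is the restriction of the tensor product of the two forms. Its $j$-primitive space is $\bigoplus_{a+b=j}E_a\otimes E_b$, on which the sign is $(-1)^j$. The Hodge norm and the coefficient norm are both restrictions of tensor product norms.
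\end{proof}

\begin{lemma}\label{lem:kernel}
Let $q$ be analytic near $u$, and suppose that, as power series,
\[
 q(u+x+y)=a(x)a(y)\sum_\nu c_\nu\,\psi_\nu(\phi(x))\,\psi_\nu(\phi(y)).
\]
Here $a(0)\ne0$, the map $\phi$ is a local diffeomorphism fixing $0$, and the $\psi_\nu$ form a homogeneous basis of the real polynomials. Then $q$ satisfies $\HR_r$ at $u$ if and only if $(-1)^{\deg\psi_\nu}c_\nu>0$ whenever $\deg\psi_\nu\le r$. In that case
\[
 \|P\|^2=\sum_\nu|c_\nu|\,T_\nu(P)^2,\qquad T_\nu(P)=P(\partial)\bigl[a\cdot\psi_\nu\circ\phi\bigr](0).
\]
\end{lemma}
\begin{proof}
Applying $P(\partial_x)R(\partial_y)$ at the origin gives $B_u(P,R)=\sum_\nu c_\nu T_\nu(P)T_\nu(R)$. The functionals $T_\nu$ with $\deg\psi_\nu\le j$ form a basis of the dual of $\cP_j$, and the others vanish on $\cP_j$. The dual basis therefore diagonalizes $B_u$ compatibly with the filtration by degree, with diagonal entries $c_\nu$.
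\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We first take $l=1$. Write $z$ for the polynomial variable corresponding to $\partial_w$, and $\cP_j^0$ for the polynomials in $\cP_j$ that do not involve $z$. By (R1), the marginal $g$ is of class $C^{2r}$, and it is positive exactly on the convex set $\pi(U)$.

By (R2) and Fubini's theorem, $\Lambda_q^2/\lambda_q$ is integrable on the fibre of $U$ over almost every $s\in\pi(U)$. Fix such an $s$, and let the fibre be the interval $J=(a,b)$. We abbreviate the form and the bounds of $q$ at $(s,w)$ to $B$, $\lambda$ and $\Lambda$, and denote the form of $g$ at $s$ by $B^g$. A prime means $d/dw$. For fixed polynomials,
\begin{align}
 B(P,R)'&=B(zP,R)=B(P,zR)&&(P\in\cP_r,\ R\in\cP_{r-1}),\label{eq:shift}\\
 B^g(P,R)&=\int_JB(P,R)\,dw&&(P,R\in\cP^0_r).\label{eq:marginal-form}
\end{align}
Moreover $B\to0$ at both ends of $J$. At an infinite end this follows from (R1). At a finite end it follows from continuity, since every boundary point of the convex set $U$ is a limit of points near which $q$ vanishes identically.

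\subsection{The ends of a fibre}
Since $\Lambda\le\Lambda^2/\lambda$, the function $L(w)=\int_a^w\Lambda$ is finite. For $w$ near $a$, put $\delta(w)=w-a$ if $a$ is finite and $\delta(w)=|w|$ otherwise.

\begin{lemma}\label{lem:ends}
We have
\[
 \liminf_{w\to a}\frac{L^2}{\delta\lambda}=0,\qquad\liminf_{w\to a}\frac{L^2\Lambda}{\lambda}=0.
\]
The same statements hold at $b$, with $\int_w^b\Lambda$ in place of $L$ and $\delta$ defined relative to $b$.
\end{lemma}
\begin{proof}
Suppose $L^2\ge c\delta\lambda$ on $(a,w_0]$, where $c>0$. Then $\Lambda^2/\lambda\ge c\delta(L'/L)^2$, so the Cauchy--Schwarz inequality gives
\[
 \log\frac{L(w_0)}{L(w)}\le\Bigl(\frac1c\int_J\frac{\Lambda^2}\lambda\Bigr)^{1/2}\Bigl(\int_w^{w_0}\frac1\delta\Bigr)^{1/2}=O\bigl(|\log\delta(w)|^{1/2}\bigr).
\]
On the other hand, by Cauchy--Schwarz and \eqref{ineq:basic},
\[
 L(w)^2\le\int_a^w\lambda\cdot\int_J\frac{\Lambda^2}\lambda\le C\int_a^wq.
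\]
The last integral is $O(\delta)$ at a finite end and exponentially small in $\delta$ at an infinite one. Thus $-\log L\ge\frac12|\log\delta|-C'$, a contradiction.

Next suppose $L^2\Lambda\ge c\lambda$ near $a$. Then $\Lambda^2/\lambda\ge cL'/L^2$, which is not integrable because $L\to0$. The statements at $b$ follow by reflection.
\end{proof}

\subsection{Primitive representatives}
\begin{proposition}\label{prop:identity}
Let $j\le r$, and let $P\in\cP_j^0$ satisfy $B^g(P,\cP^0_{j-1})=0$. There is a $C^1$ map $Q:J\to\cP_{j-1}$ such that, at each $w$,
\[
 X=P+zQ+Q'\ \text{is $j$-primitive},\qquad Y=Q'\ \text{is $(j-1)$-primitive}.
\]
These polynomials satisfy
\begin{align}
 (-1)^jB^g(P,P)&=\int_J\bigl(\|X\|^2+\|Y\|^2\bigr)\,dw,\label{eq:identity}\\
 B^g(P,R)&=\int_JB(X,R)\,dw\qquad(R\in\cP^0_r).\label{eq:pairing}
\end{align}
\end{proposition}
\begin{proof}
For $j=0$ take $Q=0$. Let $j\ge1$. Since $B$ is nondegenerate on $\cP_{j-1}$, we may define $Q(w)$ by
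\begin{equation}\label{eq:Q}
 B(Q,S)(w)=-\int_a^wB(P,S)\qquad(S\in\cP_{j-1}).
\end{equation}
The map $Q$ is $C^1$. The integral of $B(P,S)$ over all of $J$ vanishes: for $S\in\cP^0_{j-1}$ by hypothesis, and for multiples of $z$ by \eqref{eq:shift}. Hence the right side of \eqref{eq:Q} also equals $\int_w^bB(P,S)$.

\emph{Primitivity.} Differentiating \eqref{eq:Q} and using \eqref{eq:shift}, we obtain
\begin{equation}\label{eq:X}
 B(P+zQ+Q',S)=0\qquad(S\in\cP_{j-1}).
\end{equation}
So $X$ is $j$-primitive. For $S\in\cP_{j-2}$ we may also apply \eqref{eq:Q} to $zS$, which gives
\[
 B(zQ,S)=B(Q,zS)=-\int_a^wB(P,S)'=-B(P,S).
\]
Comparison with \eqref{eq:X} shows that $B(Q',S)=0$. So $Y$ is $(j-1)$-primitive.

\emph{The pointwise identity.} Put $F=B(Q,Q)$. Equation \eqref{eq:X} with $S=Q(w)$ gives
\[
 F'=2B(Q',Q)+B(zQ,Q)=-2B(P,Q)-B(zQ,Q).
\]
The right side is $C^1$. Differentiating once more,
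\begin{align*}
 F''&=-2B(P,zQ)-B(zQ,zQ)-2B(P+zQ,Q')\\
 &=B(P,P)-B(X,X)+B(Y,Y).
\end{align*}
The Hodge--Riemann signs in degrees $j$ and $j-1$ are opposite, so
\begin{equation}\label{eq:pointwise}
 F''=B(P,P)-(-1)^j\bigl(\|X\|^2+\|Y\|^2\bigr).
\end{equation}

\emph{The boundary terms.} By \eqref{eq:Q},
\[
 |B(Q,S)|\le|P|\,|S|\,L\le|P|\,L\,\lambda^{-1/2}\|S\|\qquad(S\in\cP_{j-1}).
\]
Lemma~\ref{lem:forms}(2) therefore yields
\begin{equation}\label{ineq:Q}
 |F|\le\|Q\|^2\le|P|^2L^2/\lambda.
\end{equation}
In \eqref{eq:pointwise}, the first term on the right is integrable and the second has constant sign. Thus $F'$ has a limit in $[-\infty,\infty]$ at $a$.

If this limit were nonzero, then $|F|\ge c\delta$ near $a$ for some $c>0$. This is clear when $a=-\infty$. When $a$ is finite, $F$ is monotone near $a$ and has a limit there. The bound is immediate if that limit is nonzero, and follows from the mean value theorem if it is zero. But $|F|\ge c\delta$ contradicts \eqref{ineq:Q} and Lemma~\ref{lem:ends}. Hence $F'\to0$ at $a$. The second expression for the right side of \eqref{eq:Q} gives the same conclusion at $b$. Integration of \eqref{eq:pointwise} now proves \eqref{eq:identity}.

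Finally, let $R\in\cP^0_r$. Then
\[
 B(Q,R)'=B(X,R)-B(P,R).
\]
This is integrable, since $\|X\|^2$ and $\|R\|^2\le\Lambda|R|^2$ are. Hence $B(Q,R)$ has limits at both ends. Near $a$ its square is at most $|P|^2|R|^2L^2\Lambda/\lambda$, and similarly near $b$. Both limits vanish by Lemma~\ref{lem:ends}, which proves \eqref{eq:pairing}.
\end{proof}

\subsection{The Hodge norm of the marginal}
In Proposition~\ref{prop:identity}, the difference $X-Y=P+zQ$ reduces to $P$ at $z=0$. Therefore
\begin{equation}\label{ineq:reduction}
 \|X\|^2+\|Y\|^2\ge\tfrac12\|X-Y\|^2\ge\tfrac12\lambda|P|^2.
\end{equation}
By \eqref{eq:identity}, the marginal satisfies $\HR_r$ at $s$.

Now decompose an arbitrary $P\in\cP^0_r$ into its primitive components $P_j$ for $g$. Let $X_j,Y_j$ be their representatives, and put $X=\sum_jX_j$ and $Y=\sum_jY_j$. Both sums are orthogonal at every $w$, so
\[
 \|P\|_g^2=\int_J\bigl(\|X\|^2+\|Y\|^2\bigr)\,dw.
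\]
Inequality \eqref{ineq:reduction} still holds, and gives \eqref{ineq:lower} at $s$. Further, \eqref{eq:pairing} gives
\begin{align*}
 \|P\|_g^2&=\sum_j(-1)^j\int_JB(X_j,P)\,dw\le\int_J\|X\|\,\|P\|\,dw\\
 &\le\|P\|_g\Bigl(\int_J\|P\|^2\,dw\Bigr)^{1/2}.
\end{align*}
This is \eqref{ineq:upper}.

\subsection{The remaining fibres and higher codimension}
Any $s\in\pi(U)$ is a limit of points $s_i$ of the kind just considered. Extended by zero outside $U$, the function $\lambda_q$ is lower semicontinuous. By Fatou's lemma,
\[
 \liminf_i\lambda_g(s_i)\ge\frac12\int\lambda_q(s,w)\,dw>0.
\]
Lemma~\ref{lem:forms} shows that $g$ satisfies $\HR_r$ and \eqref{ineq:lower} at $s$.

Suppose $q$ is regular along $\pi'\circ\pi$. Condition (R1) for $g$ follows by integration. The two norm inequalities and Cauchy--Schwarz give, almost everywhere,
\[
 \frac{\Lambda_g^2}{\lambda_g}\le2\,\frac{(\int\Lambda_q\,dw)^2}{\int\lambda_q\,dw}\le2\int\frac{\Lambda_q^2}{\lambda_q}\,dw.
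\]
Hence (R2) holds for $g$ along $\pi'$. This proves the theorem for $l=1$.

Regularity along a composite map implies regularity along the first map applied. For general $l$ we may therefore integrate one coordinate at a time, the hypothesis being restored at each step. The norm inequalities compose by Fubini's theorem. This proves Theorem~\ref{thm:main}.\qed

\section{Consequences of the relations}\label{sec:consequences}
\subsection{Convolution}
Call an $\HR_r$ density \emph{regular} if it is regular along the zero map, so that (R1) and (R2) hold on all of $\R^d$.

\begin{corollary}
Regular $\HR_r$ densities are closed under tensor products, pushforward by linear surjections, and convolution.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:product} and Theorem~\ref{thm:main}. A convolution is the pushforward of a tensor product by addition.
\end{proof}

\subsection{Higher Hessians}
Let $\tau_j(u)$ be the absolute value of the determinant of $B_u$ on $\cP_j$, in the monomial basis. For instance, $\tau_0=q$ and $\tau_1=q^{d+1}\det(-D^2\log q)$. The following computation, a form of the Toda identity, gives Brunn--Minkowski inequalities for all the densities in this paper.

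\begin{proposition}
If $q$ is an $\HR_r$ density, then $\tau_0,\ldots,\tau_{r-1}$ are strictly log-concave on $U$.
\end{proposition}
\begin{proof}
Fix $u\in U$, $j<r$ and $v\ne0$, and let $z$ be the linear polynomial with $z(\partial)=D_v$. Choose a Hodge-orthonormal basis $(e_a)$ of $\cP_j$ consisting of primitive polynomials, and put $\epsilon_a=B_u(e_a,e_a)=\pm1$. Then
\[
 D_v^2\log\tau_j=\sum_a\epsilon_aB_u(ze_a,ze_a)-\sum_{a,b}\epsilon_a\epsilon_bB_u(ze_a,e_b)^2=\sum_a\epsilon_aB_u(f_a,f_a),
\]
where $f_a$ is the component of $ze_a$ in $E_{j+1}$. This component is nonzero exactly when $e_a\in E_j$, and the corresponding term is $-\|f_a\|^2$.
\end{proof}

\subsection{Homogeneous densities}
For homogeneous $q$, the relations take their familiar graded form. The degree may be any sufficiently large real number.

\begin{proposition}
Let $q$ be homogeneous of degree $N>2r-2$ on an open cone and satisfy $\HR_r$ at $u$. Let $P\ne0$ be a form of degree $j\le r$ such that $(PS)(\partial)q(u)=0$ for all forms $S$ of degree $j-1$. Then $(-1)^j(P^2)(\partial)q(u)>0$.
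\end{proposition}
\begin{proof}
Let $\ell$ be the linear polynomial with $\ell(\partial)=D_u$. For a form $S$ of degree $b\le j-2$, Euler's identity gives $B_u(P,\ell S)=(N-j-b)B_u(P,S)$, and the factor is positive. Descending induction on $b$ shows that $P$ is $j$-primitive.
\end{proof}

\part{Riesz kernels}
Call an $\HR_r$ density \emph{tame} if it is positive exactly on the interior of a closed pointed convex cone and $\Lambda_q^2/\lambda_q$ is bounded on bounded subsets of that interior. A tame density is regular along every linear surjection that is proper on its support. We show that the kernels of general hyperbolic polynomials and of Jordan determinants are tame for large exponents, and then apply Theorem~\ref{thm:main}.

\section{Hyperbolic polynomials}\label{sec:hyperbolic}
Throughout this section $p$ is complete, $M=n+2r+2\ge5$, and $\alpha\ge2M^3$.

\subsection{The form at the saddle}
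We use the normalization of \cite[Sections~3.1--3.2]{Wei}. For $e\in C$ and $v\in\R^n$, hyperbolicity gives real numbers $\mu_i(v)$ with
\[
 p(e+tv)=p(e)\prod_{i=1}^m(1+t\mu_i(v)),
\]
and these are positive when $v\in C$ \cite{Garding59}. Put $H=-D^2\log p(e)$. Then
\begin{equation}\label{eq:roots}
 D\log p(e)[v]=\sum_i\mu_i(v),\qquad H[v,v]=\sum_i\mu_i(v)^2.
\end{equation}
Completeness makes $H$ positive definite. Each $y\in\inter K$ has the form $y=\alpha\nabla\log p(e)$ for exactly one $e\in C$ \cite[Section~3.1]{Wei}. By G\aa rding's theorem \cite[Theorem~3.1]{Garding51}, the integral
\[
 q_\alpha(y)=\frac1{(2\pi)^n}\int_{\R^n}p(e+i\xi)^{-\alpha}\exp\langle e+i\xi,y\rangle\,d\xi
\]
is independent of $e\in C$, vanishes outside $K$, and has Laplace transform $p^{-\alpha}$.

Fix $y\in\inter K$, take its point $e$, and substitute $\xi=(\alpha H)^{-1/2}v$. The numbers $b_i=\mu_i(H^{-1/2}v)$ satisfy $\sum_ib_i^2=|v|^2$. Divided by its value at $v=0$, the integrand is $Ae^{i\theta}$, where
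\[
 A=\prod_i\Bigl(1+\frac{b_i^2}\alpha\Bigr)^{-\alpha/2},\qquad
 \theta=\alpha\sum_i\Bigl(\frac{b_i}{\sqrt\alpha}-\arctan\frac{b_i}{\sqrt\alpha}\Bigr).
\]
The function $A$ is even and $\theta$ is odd. The inequalities $1+\sum x_i\le\prod(1+x_i)\le e^{\sum x_i}$ for $x_i\ge0$, and $|x-\arctan x|\le|x|^3/3$, give
\begin{equation}\label{ineq:modulus}
 e^{-|v|^2/2}\le A\le\Bigl(1+\frac{|v|^2}\alpha\Bigr)^{-\alpha/2},\qquad|\theta|\le\frac{|v|^3}{3\sqrt\alpha}.
\end{equation}
Since $\alpha>n+4r$, the upper bound on $A$ shows that $q_\alpha\in C^{4r}(\R^n)$.

For $0\le t\le1$, define real symmetric forms on $\cP_r$ by
\[
 \beta_t(S,T)=(2\pi)^{-n/2}\int S(iv)T(iv)A(v)e^{it\theta(v)}\,dv.
\]
Differentiation on the fixed contour yields
\begin{equation}\label{eq:normalized}
 B_y(P,R)=\kappa\,\beta_1(\widetilde P,\widetilde R),\qquad\widetilde P(\zeta)=P\bigl(e+(\alpha H)^{-1/2}\zeta\bigr),
\end{equation}
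where $\kappa=\exp\langle e,y\rangle\,p(e)^{-\alpha}(2\pi\alpha)^{-n/2}(\det H)^{-1/2}>0$.

\subsection{A weighted moment estimate}
\begin{lemma}\label{lem:moment}
For every complex polynomial $f$ of degree at most $r$ on $\R^n$,
\[
 \int|v|^6|f|^2\Bigl(1+\frac{|v|^2}\alpha\Bigr)^{-\alpha/2}dv\le18M^3\int|f|^2e^{-|v|^2/2}\,dv.
\]
\end{lemma}
\begin{proof}
If $\deg f\le k$, then $fe^{-|v|^2/4}$ is a combination of eigenfunctions of the oscillator $-\sum_i\partial_i^2+|v|^2/4$ with eigenvalues at most $k+n/2$. Hence
\begin{equation}\label{ineq:oscillator}
 \int|v|^2|f|^2e^{-|v|^2/2}\,dv\le2(n+2k)\int|f|^2e^{-|v|^2/2}\,dv.
\end{equation}
Put $G(\sigma)=\int|f|^2e^{-\sigma|v|^2/2}\,dv$. We apply \eqref{ineq:oscillator} to $v_iv_jf$, $v_if$ and $f$, and rescale. Since $(M-2)M(M+2)\le M^3$, this gives
\[
 \int|v|^6|f|^2e^{-\sigma|v|^2/2}\,dv\le8M^3\sigma^{-3}G(\sigma).
\]
A single application gives $0\le-\sigma G'(\sigma)\le(M-2)G(\sigma)$. Therefore $\sigma^{-3}G(\sigma)\le(1+\sigma^{-M-1})G(1)$ for all $\sigma>0$.

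Let $\sigma$ have the gamma distribution with shape and rate $\alpha/2$. Then $\E e^{-\sigma|v|^2/2}=(1+|v|^2/\alpha)^{-\alpha/2}$, and
\[
 \E\sigma^{-M-1}=\prod_{i=1}^{M+1}\Bigl(1-\frac{2i}\alpha\Bigr)^{-1}\le\Bigl(1-\frac{(M+1)(M+2)}{2M^3}\Bigr)^{-1}\le\frac54.
\]
Averaging over $\sigma$ proves the lemma.
\end{proof}

\subsection{The signature}
For $S\in\cP_r$ put $S^-(\zeta)=S(-\zeta)$, so that $S^-(iv)=\overline{S(iv)}$. By \eqref{ineq:modulus},
\[
 A\cos(t\theta)\ge e^{-|v|^2/2}-\frac{|v|^6}{18\alpha}\Bigl(1+\frac{|v|^2}\alpha\Bigr)^{-\alpha/2}.
\]
Lemma~\ref{lem:moment} and $\alpha\ge2M^3$ now give
\begin{equation}\label{ineq:coercive}
 \beta_t(S,S^-)\ge\frac12(2\pi)^{-n/2}\int|S(iv)|^2e^{-|v|^2/2}\,dv.
\end{equation}
Thus every $\beta_t$ is nondegenerate on every $\cP_j$, and its signature does not depend on $t$. For $\beta_0$, even and odd polynomials are orthogonal. By \eqref{ineq:coercive}, this form is positive on the former and negative on the latter. Lemma~\ref{lem:forms} shows that $\beta_1$ satisfies $\HR_r$. By \eqref{eq:normalized}, so does $q_\alpha$ at $y$. This proves the first part of Theorem~\ref{thm:riesz}.

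\subsection{The Hodge norm near the boundary}
\begin{proposition}\label{prop:tame}
Under \eqref{ineq:threshold}, the kernel $q_\alpha$ is tame.
\end{proposition}
\begin{proof}
As $y$ varies, the forms $\beta_1$ stay bounded by \eqref{ineq:modulus}. Any limit of them satisfies \eqref{ineq:coercive}, so it is nondegenerate on each $\cP_j$ and has the same signature. These forms therefore lie in a compact set of $\HR_r$ forms. By \eqref{eq:normalized}, $\|P\|^2$ is comparable to $\kappa|\widetilde P|^2$, uniformly in $y$.

Let $y$ range over a bounded subset of $\inter K$, and let $\rho$ be its distance to $\partial K$. Then $\langle x,y\rangle\ge\rho|x|$ for $x\in C$, and $\langle e,y\rangle=m\alpha$. If $H[v,v]<1$, then all $|\mu_i(v)|<1$, so $e\pm v\in C$ and $\langle e+v,y\rangle\le2m\alpha$. It follows that $|e|$ and $\|H^{-1/2}\|$ are $O(1/\rho)$. Hence $|\widetilde P|\le c_1\rho^{-r}|P|$.

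For $v\in C$, formula \eqref{eq:roots} gives $H[v,v]^{1/2}\le\langle v,y\rangle/\alpha$. Since $C$ contains a basis, $H$ is bounded. Also $H[e,e]=m$. The inverse substitution therefore has bounded coefficients, and $|P|\le c_2|\widetilde P|$.

We have shown that $\Lambda\le c_3\kappa\rho^{-2r}$ and $q_\alpha\ge\lambda\ge c_4\kappa$, with positive constants. Thus $\Lambda^2/\lambda=O(q_\alpha\rho^{-4r})$. This is bounded by Taylor's theorem, because $q_\alpha$ is of class $C^{4r}$ and vanishes outside $K$.
\end{proof}

\section{Jordan determinants and linear sections}\label{sec:jordan}
\subsection{The exact range}
Consider a simple Euclidean Jordan algebra of dimension $n$, rank $m$ and Peirce constant $d_0$. Let $e$ be its unit, $\Delta$ its determinant and $\Omega$ its positive cone. For $\alpha>n/m-1$, the Riesz kernel of $\Delta$ is a positive multiple of $\Delta^s$ on $\Omega$, where $s=\alpha-n/m$ \cite[Chapter~VII]{FK}.

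Let $h(a,b)$ be the polynomial that equals $\Delta(a)\Delta(a^{-1}-b)$ for invertible $a$. The Faraut--Kor\'anyi expansion \cite[Theorem~3.8]{FK90} states that, near the origin,
\begin{equation}\label{eq:FK}
 h(a,b)^s=\sum_{\mathbf k}(-s)_{\mathbf k}K_{\mathbf k}(a,b),\qquad
 (\nu)_{\mathbf k}=\prod_{i=1}^m\prod_{l=0}^{k_i-1}\Bigl(\nu-\frac{(i-1)d_0}2+l\Bigr).
\end{equation}
The sum runs over partitions $\mathbf k$ with at most $m$ parts. Each $K_{\mathbf k}(a,b)$ is a sum $\sum\psi(a)\psi(b)$ over a real basis of a nonzero space of forms of degree $|\mathbf k|$. The polynomial ring is the direct sum of these spaces.

Put $\phi(x)=e-(e+x)^{-1}$, so that $\phi(x)^{-1}=e+x^{-1}$ for invertible $x$. Hua's identity $\Delta(a^{-1}+b^{-1})=\Delta(a+b)/(\Delta(a)\Delta(b))$ gives
\[
 \Delta(e+x+y)=\Delta(e+x)\,\Delta(e+y)\,h(\phi(x),\phi(y)).
\]
By \eqref{eq:FK} and Lemma~\ref{lem:kernel}, the function $\Delta^s$ satisfies $\HR_r$ at $e$ if and only if
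\[
 \prod_{i=1}^m\prod_{l=0}^{k_i-1}\Bigl(s+\frac{(i-1)d_0}2-l\Bigr)>0\qquad\text{whenever }|\mathbf k|\le r.
\]
Partitions with one part force $s>r-1$. Conversely, this inequality makes every factor positive.

For $u\in\Omega$, let $\Gamma$ be the quadratic representation of $u^{1/2}$. It is self-adjoint, and
\begin{equation}\label{eq:transport}
 \Delta(u+x)^s=\Delta(u)^s\,\Delta(e+\Gamma^{-1}x)^s.
\end{equation}
The answer is therefore the same at every point of $\Omega$. This completes the proof of Theorem~\ref{thm:riesz}.\qed

\subsection{Linear sections}
\begin{proposition}\label{prop:jordan-tame}
For $s\ge4r$, the function $\Delta^s$ on $\Omega$, extended by zero, is a tame $\HR_r$ density.
\end{proposition}
\begin{proof}
A derivative of order $k$ is $\Delta^{s-k}$ times a polynomial, so the extension is $C^{2r}$. By \eqref{eq:transport}, $\|P\|_u^2=\Delta(u)^s\|P\circ\Gamma^{-1}\|_e^2$. The norms of $\Gamma$ and $\Gamma^{-1}$ are the largest eigenvalues of $u$ and $u^{-1}$. On bounded sets they are $O(1)$ and $O(1/\Delta(u))$. Hence $\Lambda=O(\Delta^{s-2r})$ and $1/\lambda=O(\Delta^{-s})$, so $\Lambda^2/\lambda=O(\Delta^{s-4r})$.
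\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
By Propositions~\ref{prop:tame} and~\ref{prop:jordan-tame}, the Riesz kernel of each $p_i^{-\alpha_i}$ is tame. Their tensor product $q$ is tame by Lemma~\ref{lem:product}. The map $\pi(y_1,\ldots,y_N)=\sum_iL_i^*y_i$ is surjective, because the $L_i$ have no common kernel. It is proper on the support of $q$, because
\[
 \langle e,\pi(y_1,\ldots,y_N)\rangle=\sum_i\langle L_ie,y_i\rangle,\qquad L_ie\in C_i.
\]
By Theorem~\ref{thm:main}, the pushforward $\pi_*q$ is an $\HR_r$ density. Its Laplace transform is $\prod_ip_i(L_ix)^{-\alpha_i}$.
\end{proof}

\section{Linear forms and toric integrals}\label{sec:linear}
Both remaining theorems concern marginals of products of functions of one variable. In both, $\pi$ is defined on $\R^N$ and some linear form $\sum_ic_it_i$ with all $c_i>0$ factors through $\pi$. Consequently, for bounded $S$,
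\begin{equation}\label{ineq:fibre}
 |t|\le C\bigl(1+\max_i\max(-t_i,0)\bigr)\qquad(t\in\pi^{-1}(S)).
\end{equation}

\subsection{Smoothing a power}
The function $t_+^\gamma$ with $\gamma$ close to $r-1$ is not $C^{2r}$, so we first smooth it. We use Karlin's theorem that
\[
 \det\bigl[(x_a-y_b)_+^\gamma\bigr]_{a,b=0}^j\ge0
\]
for increasing sequences $(x_a)$ and $(y_b)$, whenever $j\le r$ and $\gamma>r-1$; see \cite{Karlin64} and the account in \cite{Khare}.

\begin{lemma}\label{lem:smoothing}
Let $\gamma>r-1$, and let $f$ be the convolution of $t_+^\gamma$ with a Gaussian density. Then $f$ satisfies $\HR_r$ on $\R$, and $\Lambda_f/f$ and $f/\lambda_f$ grow at most polynomially.
\end{lemma}
\begin{proof}
By scaling and translation we may assume that the Gaussian is standard. Write it as $\varphi*\varphi$, with $\varphi$ a centred Gaussian, so that
\[
 f(t+x-x')=\iint\varphi(t+x-u)\,(u-v)_+^\gamma\,\varphi(v-x')\,du\,dv.
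\]
Apply $\partial_x^a\partial_{x'}^b$ at the origin and use the Cauchy--Binet formula twice. This expresses $\det[(-1)^bf^{(a+b)}(t)]_{a,b=0}^j$ as an integral over increasing sequences $(u_a)$ and $(v_b)$. The integrand is a positive function times the two Vandermonde determinants and $\det[(u_a-v_b)_+^\gamma]$. The last determinant is nonnegative, and it is positive when $v_0<u_0<v_1<u_1<\cdots$, since the matrix is then triangular. Thus $f$ satisfies $\HR_r$.

As $t\to+\infty$, the function $x\mapsto t^{-\gamma}f(tx)$ tends to $x^\gamma$ with all derivatives near $x=1$. For the other end, write
\[
 e^{tx}f(t+x)/f(t)=e^{-x^2/2}\,\E e^{xV},
\]
where $V>0$ has density proportional to $v^\gamma e^{tv-v^2/2}$. As $t\to-\infty$, this tends to $e^{-x^2/2}$ locally uniformly for complex $x$. Both limits satisfy $\HR_r$: the first by Section~\ref{sec:jordan} in rank one, and the second by Lemma~\ref{lem:kernel}. The normalizing substitutions and their inverses have coefficients $O(|t|)$. Continuity of the Hodge norm gives the polynomial bounds.
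\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $q(t)=\prod_i(t_i)_+^{\alpha_i-1}$ and $\pi(t)=\sum_it_i\ell_i$. Up to a positive constant, the inverse Laplace transform is $g=\pi_*q$. Let $y$ be a point as in the theorem. It lies in the interior of the cone, so its fibre meets the open orthant.

We first check that $g$ is smooth near $y$. At each point of the compact fibre in the closed orthant, the $\ell_i$ with $t_i>0$ contain a basis, indexed by a set $T$. The value of $\pi$ and the $t_i$ with $i\notin T$ are linear coordinates. Near that point, $q$ is $\prod_{i\notin T}(t_i)_+^{\alpha_i-1}$ times a smooth function. A partition of unity gives the claim.

Let $q_\varepsilon$ be the convolution of $q$ with the centred Gaussian of covariance $\varepsilon I$. It is an $\HR_r$ density by Lemmas~\ref{lem:smoothing} and~\ref{lem:product}. By \eqref{ineq:fibre} it has Gaussian decay on $\pi^{-1}(S)$ for bounded $S$. The polynomial bounds and \eqref{ineq:basic} then show that it is regular along $\pi$. Theorem~\ref{thm:main} gives
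\[
 \lambda_{\pi_*q_\varepsilon}(y)\ge c\int_{\pi^{-1}(y)}\lambda_{q_\varepsilon},
\]
with $c>0$ depending only on $\pi$ and $r$.

As $\varepsilon\downarrow0$, the function $q_\varepsilon$ tends to $q$ with all derivatives on compact subsets of the open orthant, where $q$ satisfies $\HR_r$. The right side therefore stays bounded away from zero. Moreover $\pi_*q_\varepsilon$ is a Gaussian mollification of the homogeneous, locally integrable function $g$, so its derivatives at $y$ tend to those of $g$. Lemma~\ref{lem:forms} shows that $g$ satisfies $\HR_r$ at $y$.

For sharpness take $N=n$. The kernel is then a product of powers $t_i^{\alpha_i-1}$. Lemma~\ref{lem:kernel}, applied to the product of their rank-one expansions, shows that $\HR_r$ forces $\alpha_i>r$ for every $i$.
\end{proof}

\subsection{Toric integrals}
\begin{proof}[Proof of Theorem~\ref{thm:toric}]
For $b\in\R$ let $f_b(t)=\exp(-bt-e^{-t})$. Put $\sigma=e^{-t}$, $\phi(x)=e^{-x}-1$ and $a(x)=\exp(-bx-\sigma\phi(x))$. Then
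\[
 f_b(t+x+y)=f_b(t)\,a(x)a(y)\sum_{j\ge0}\frac{(-\sigma)^j}{j!}\phi(x)^j\phi(y)^j.
\]
By Lemma~\ref{lem:kernel}, $f_b$ satisfies $\HR_r$ for every $r$. The matrix of the functionals $T_j$ is triangular, with constant diagonal and entries polynomial in $\sigma$. Hence $\Lambda/f_b$ and $f_b/\lambda$ are $O(e^{C|t|})$.

The formulas $t_i=h_i-\langle a_i,x\rangle$ define a linear isomorphism $(h,x)\mapsto t$. Let $\pi(t)=h$. Since $\langle\beta,x\rangle=-\sum_ib_it_i$ for suitable $b_i$, the function $I$ is a positive multiple of the pushforward of $q(t)=\prod_if_{b_i}(t_i)$.

There are $c_i>0$ with $\sum_ic_ia_i=0$, and then $\sum_ic_it_i=\sum_ic_ih_i$. So \eqref{ineq:fibre} applies, and $q$ decays doubly exponentially on $\pi^{-1}(S)$ for bounded $S$. By Lemma~\ref{lem:product} and \eqref{ineq:basic}, $q$ is regular along $\pi$ for every $r$. Theorem~\ref{thm:main} completes the proof.
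\end{proof}

\section{Examples}\label{sec:examples}
\subsection{The relations in degree two}\label{subsec:two}
Let $q=e^{-V}$ satisfy $\HR_1$ at a point. Subtract an affine function from $V$ and choose coordinates so that $V=0$, $DV=0$ and $D^2V=I$ there. For a symmetric matrix $A$ put $P_A=\sum A_{ij}z_iz_j$. Then $B(1,P_A)=-\tr A$ and $B(z_k,P_A)=-\sum V_{ijk}A_{ij}$, while
\[
 B(P_A,P_A)=(\tr A)^2+2\tr A^2-\sum V_{ijkl}A_{ij}A_{kl}.
\]
After subtracting the projection onto $\cP_1$, we find that $\HR_2$ is the inequality
\begin{equation}\label{ineq:curvature}
 \sum_{i,j,k,l}\Bigl(V_{ijkl}-\sum_aV_{ija}V_{kla}\Bigr)A_{ij}A_{kl}<2\tr A^2\qquad(A\ne0).
\end{equation}
Up to sign and normalization, the tensor in parentheses is the curvature of the K\"ahler metric with potential $V(\operatorname{Re}\zeta)$. Theorem~\ref{thm:main} says that this curvature bound passes to marginals with the same constant, whatever the number of variables integrated out.

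\subsection{Restrictions and pointwise products}\label{subsec:restriction}
The function $\exp(-e^s-e^t)$ satisfies $\HR_r$ on $\R^2$ for every $r$. On the line $(s,t)=(x-c,-x-c)$ it equals $\exp(-2e^{-c}\cosh x)$. At $x=0$, inequality \eqref{ineq:curvature} becomes $e^c<4$. Thus $\HR_2$ fails for this restriction when $c$ is large. The restriction is also the pointwise product of two functions of one variable that satisfy all the relations.

\subsection{Products of quaternary polynomials}
For $n=4$ and $r=2$, the bound \eqref{ineq:threshold} is $\alpha\ge2000$. It applies to the specialized V\'amos quartic of \cite[Section~5]{Wei}, no power of which has a definite determinantal representation. By Theorem~\ref{thm:sections}, the same bound gives \eqref{ineq:curvature} for the Riesz kernel of any complete product of linear pullbacks of this quartic, in any number of variables, provided the pulled-back cones have a common point.

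\end{document}
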